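# Collections of cells with one hole: normality and the zig-zag conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qureshi proved that the coordinate ring of a convex collection of cells is a normal Cohen–Macaulay domain of dimension $|V|-|\mathcal P|$. We prove the dimension formula for every collection with at most one hole. We show that the ring of such a collection is a normal Cohen–Macaulay domain exactly when there is no zig-zag walk. The bound on the number of holes is sharp. With two holes, the zig-zag conjecture and the dimension formula both fail, and the ring can be non-reduced or a non-normal domain. For collections without holes, we also prove the switching rook polynomial conjecture.

## 1. Introduction

Let $K$ be any field. A *collection of cells* $\mathcal P$ is a finite nonempty set of closed unit lattice squares. Write $X\subset\mathbb R^2$ for their union and $V$ for their set of vertices. We call $\mathcal P$ a *polyomino* if its cells are connected through shared edges. A *hole* is a bounded component of $\mathbb R^2\setminus X$.

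An *inner rectangle* is a rectangle that is a union of cells of $\mathcal P$. The ideal $I_{\mathcal P}\subset S=K[x_v:v\in V]$ is generated by the binomials $x_ax_b-x_cx_d$, where $\{a,b\}$ and $\{c,d\}$ are the pairs of opposite corners of an inner rectangle. Put $K[\mathcal P]=S/I_{\mathcal P}$.

A *zig-zag walk* [MRR] is a cyclic sequence of distinct inner rectangles $I_1,\dots,I_\ell$, where $I_i$ has pairs of opposite corners $\{v_i,z_i\}$ and $\{u_i,v_{i+1}\}$, such that:

- **(Z1)** $I_i\cap I_{i+1}=\{v_{i+1}\}$ for all $i$ modulo $\ell$;
- **(Z2)** for $i\ne j$, no inner rectangle contains both $z_i$ and $z_j$.

The further requirement in [MRR], that $v_i$ and $v_{i+1}$ lie on a common edge interval, is automatic.

### Previous results

The main theorem of Qureshi [Q, Theorem 2.2] says that for convex $\mathcal P$, the ring $K[\mathcal P]$ is a normal Cohen–Macaulay domain of dimension $|V|-|\mathcal P|$. It was extended to polyominoes without holes in [HS, QSS], and to collections without holes in [CNU1]. The classification of prime polyominoes with one hole was posed as a problem in [QSS].

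Mascia, Rinaldo and Romeo [MRR] showed that a zig-zag walk prevents primality. They conjectured the converse for polyominoes, and verified it for grid polyominoes and for at most 14 cells. With one hole, it is known for special shapes, including:

- rectangles with a convex polyomino removed [HQ, Sh];
- closed paths [CN], where normality in the prime case is proved in [CNU2];
- weakly closed paths [CNU1];
- dilated closed paths [L].

The recent paper [L] records the conjecture as open. See [NQ] for a survey.

For arbitrary $\mathcal P$, Herzog, Hibi and Moradi [HHM] proved $\operatorname{ht}I_{\mathcal P}\le|\mathcal P|$, with equality when $I_{\mathcal P}$ is unmixed. Equality has been conjectured in general.

A *row* or *column* of $\mathcal P$ is a maximal horizontal or vertical run of cells. A *rook placement* is a set of cells, no two in the same row or column. A *switch* replaces two rooks in opposite corner cells of an inner rectangle by rooks in the other two corner cells. Let $\tilde r_k$ count placements of $k$ rooks up to switches, and put $\tilde r_{\mathcal P}(t)=\sum_k\tilde r_kt^k$.

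Qureshi, Rinaldo and Romeo [QRR] conjectured that $\tilde r_{\mathcal P}$ is the $h$-polynomial of $K[\mathcal P]$ for polyominoes without holes. The conjecture was later extended to all polyominoes and collections [JN, NQR1]. Without holes, it is known for thin, $L$-convex and parallelogram polyominoes, and for certain other convex collections [NQ, NQR1].

### New results

**Theorem A.** *Let $\mathcal P$ have at most one hole. Then $\dim K[\mathcal P]=|V|-|\mathcal P|$, and the following are equivalent:*

1. *$\mathcal P$ has no zig-zag walk;*
2. *$K[\mathcal P]$ is a domain;*
3. *$K[\mathcal P]$ is a normal Cohen–Macaulay domain.*

*If $\mathcal P$ has no hole, all three hold.*

**Theorem B.** *If $\mathcal P$ has no hole, the Hilbert series of $K[\mathcal P]$ is*
$$\frac{\tilde r_{\mathcal P}(t)}{(1-t)^{|V|-|\mathcal P|}}.$$
*Hence $\operatorname{reg}K[\mathcal P]$ is the maximum size of a rook placement, and $K[\mathcal P]$ is Gorenstein if and only if $\tilde r_{\mathcal P}$ is palindromic.*

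The collections with palindromic $\tilde r_{\mathcal P}$ are classified in [NQR2], where they are called domino-stable. Theorem B therefore extends Qureshi's classification of Gorenstein stack polyominoes to all collections without holes.

**Theorem C.**

- **(a)** *There is a polyomino with two holes and no zig-zag walk whose ideal is not prime.*
- **(b)** *For each $h\ge2$ there is a polyomino with $h$ holes and $\operatorname{ht}I_{\mathcal P}\le|\mathcal P|-(h-1)$. Its ring is not Cohen–Macaulay, and the numerator of its reduced Hilbert series is not $\tilde r_{\mathcal P}$.*
- **(c)** *There is a collection with two holes whose ring is a non-normal domain.*
- **(d)** *There is a polyomino with two holes whose ideal is not radical.*

Thus the zig-zag conjecture, the height conjecture and the unrestricted switching rook conjecture are false. We do not decide whether the non-domains with one hole are always reduced or Cohen–Macaulay.

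## 2. Lines, cycles and winding numbers

We begin with three elementary facts, valid for all $\mathcal P$. Congruences are modulo $I_{\mathcal P}$. A *move* on a monomial replaces one term of a generator of $I_{\mathcal P}$ by the other.

**(E1)** If no move applies to a monomial $m$, then $m$ has coefficient zero in every element of $I_{\mathcal P}$.

**(E2)** Inverting all variables in $K[\mathcal P]$ gives a Laurent polynomial ring in $|V|-|\mathcal P|$ variables [Q, §3]. Indeed, the relations of single cells then imply all the others, and each solves for the lower left corner of its cell.

**(E3)** For a cyclic sequence of inner rectangles with corners labelled as in a zig-zag walk, successive moves give
$$x_{v_1}\prod_i x_{z_i}\equiv x_{v_1}\prod_i x_{u_i}.$$
If (Z2) holds, no move applies to $\prod x_{z_i}$, and $u_1$ is not among the $z_i$. By (E1), $K[\mathcal P]$ is then not a domain. This is the argument of [MRR].

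The ring $K[\mathcal P]$ is the tensor product of the rings of the components of $X$. The number of holes is the first Betti number of $X$, so it is additive over components. The polynomial $\tilde r_{\mathcal P}$ is multiplicative, and every zig-zag walk lies in one component. Tensor products of normal affine semigroup rings are again such rings. **In Sections 2–5 we may therefore assume that $X$ is connected, with $h\le1$ holes.**

A *line* is a maximal horizontal or vertical segment made of edges of cells. Each vertex lies on exactly one line of each direction, and distinct parallel lines are disjoint. As in [QSS], let $G$ be the bipartite graph whose nodes are the lines and whose edges are the vertices $v\in V$, each joining the two lines through it.

If there are $N$ lines, the cells have $2|V|-N$ distinct edges. Euler's formula gives
$$|V|-|\mathcal P|=N-1+h. \tag{1}$$

Let $\gamma$ be an oriented closed walk in $G$. Call a step *positive* if it goes from a horizontal line to a vertical one, and *negative* otherwise. Let $\gamma^+$ and $\gamma^-$ be the products of the corresponding variables. We use the following standard fact [OH, Vi].

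**(T)** The toric ideal of a bipartite graph is generated by the binomials $\gamma^+-\gamma^-$ of its chordless cycles. Equivalently, two edge monomials with the same degree at every node are joined by replacements $\gamma^+\leftrightarrow\gamma^-$ with $\gamma$ chordless.

Let $o$ be the centre of a unit lattice square not in $\mathcal P$, chosen in the hole if there is one. Put $g(v)=1$ if $v$ is north-east of $o$, and $g(v)=0$ otherwise. Extend $g$ additively to monomials.

A closed walk $\gamma$ traces a closed rectilinear curve in $X$. Counting signed crossings of the upward ray from $o$ shows that its clockwise winding number about $o$ is
$$\omega(\gamma)=g(\gamma^+)-g(\gamma^-).$$

Let $E$ be the universal cover of $\mathbb R^2\setminus\{o\}$. It is homeomorphic to a plane and inherits a flat metric with horizontal and vertical directions. The lifted lines and vertices form a covering graph $\widetilde G$ of $G$. A closed walk lifts to a closed walk exactly when $\omega=0$.

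**Lemma 1.**

- **(a)** *A chordless cycle of $G$ traces a simple polygon, so it has $|\omega|\le1$.*
- **(b)** *A chordless cycle of $\widetilde G$ has length four and bounds a lift of an inner rectangle.*

*Proof.* In either graph, nonconsecutive nodes of a chordless cycle are disjoint lines. The curve traced is therefore simple. This proves (a).

In (b), the curve bounds a compact disc $D\subset E$. From any point of $\mathbb R^2\setminus(X\cup\{o\})$ there is a path in that set tending to $o$ or to infinity. Each lift of this path avoids $\partial D$ and leaves every compact set. Hence $D$ projects into $X$.

Suppose $D$ has a reflex corner. Prolong the horizontal side at that corner through $D$ until it first meets $\partial D$ again. The prolongation projects into $X$, so it belongs to the same lifted line. It ends on a vertical side, which gives a chord. Thus all corners are convex, and by Gauss–Bonnet there are four.

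The projected curve is the boundary of a rectangle. It lies in $X$ and does not wind around $o$, so it encloses no hole. The rectangle is therefore inner. ∎

**Lemma 2.**

- **(a)** *If $\gamma$ is a closed walk in $G$ with $\omega(\gamma)=0$, then $\gamma^+\equiv\gamma^-$.*
- **(b)** *Every oriented cycle of $\widetilde G$ has two positive edges that project to opposite corners of an inner rectangle.*

*Proof.* Apply (T) to finite induced subgraphs of $\widetilde G$. By Lemma 1(b), the binomial of any closed walk in $\widetilde G$ lies in the ideal generated by the binomials of lifted inner rectangles. Projecting gives (a). The binomial of a cycle is nonzero, so its positive term is divisible by a term of one of these generators. This gives (b). ∎

## 3. Dimension and normality

**Proposition 3.** $\dim K[\mathcal P]=|V|-|\mathcal P|$.

*Proof.* The lower bound follows from (E2). For the upper bound, assume that $K$ is algebraically closed. Consider the zeros $x$ of $I_{\mathcal P}$ with a fixed support $U\subset V$, and regard $U$ as a set of edges of $G$.

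Take a component of $U$ with $n$ nodes. The map $\gamma\mapsto\gamma^+(x)/\gamma^-(x)$ is a character of its fundamental group. By Lemma 2(a), it has the form $\lambda^{\omega(\gamma)}$ for some $\lambda\in K^*$. All coordinates of $x$ on this component are therefore Laurent monomials in $\lambda$ and the $n-1$ coordinates on a spanning tree. If $h=0$, then $\lambda$ does not occur.

So these zeros form a set of dimension at most $\sum(n-1+h)\le N-1+h$, where the sum is over the components of $U$. Now apply (1). ∎

The *line degree* of a monomial records its degree at each node of $G$. Let $F_{\mathbf d}$ be the set of monomials of line degree $\mathbf d$.

**Lemma 4.** *Let $j\in\mathbb Z$. Suppose $g$ takes a value $\le j$ and a value $\ge j+1$ on $F_{\mathbf d}$. Then there are a chordless cycle $\alpha$ with $\omega(\alpha)=1$ and a monomial $n$ such that $n\alpha^-,n\alpha^+\in F_{\mathbf d}$ have $g$-values $j$ and $j+1$.*

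*Proof.* By (T), the set $F_{\mathbf d}$ is connected by replacements along chordless cycles. By Lemma 1(a), each replacement changes $g$ by at most one. ∎

Following [Sh, MRR], let $L$ be the kernel of the monomial map
$$x_v\mapsto s_as_b\,q^{g(v)},$$
where $a$ and $b$ are the lines through $v$. The boundary of an inner rectangle has $\omega=0$, so $I_{\mathcal P}\subset L$.

**Proposition 5.** *$S/L$ is a normal Cohen–Macaulay domain.*

*Proof.* Let $(\mathbf d,j)$ be an integer point in the real cone spanned by the exponent vectors of this map. Consider the polytope of nonnegative real edge weightings of $G$ with line degree $\mathbf d$. It contains a point at which the linear function $g$ equals $j$.

The incidence matrix of a bipartite graph is totally unimodular, so this polytope has integral vertices. Thus $g$ takes values $\le j$ and $\ge j$ on $F_{\mathbf d}$. By Lemma 4, it takes the value $j$.

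The semigroup is therefore saturated, and $S/L$ is normal. Normal affine semigroup rings are Cohen–Macaulay by Hochster's theorem [BH, Theorem 6.3.5]. ∎

## 4. Constructing a zig-zag walk

**Proposition 6.** *If $I_{\mathcal P}\ne L$, then $\mathcal P$ has a hole and a zig-zag walk.*

This completes the proof of Theorem A. Propositions 5 and 6 give (1)⇒(3) and the last sentence of the theorem. The implication (3)⇒(2) is trivial, and (2)⇒(1) is (E3).

### Step 1. Reduction to two cycles

*There are chordless cycles $\alpha,\beta$ of $G$, both with $\omega=1$, such that*
$$\alpha^+\beta^-\not\equiv\alpha^-\beta^+. \tag{2}$$
In particular, $\mathcal P$ has a hole.

Suppose there are no such cycles. Choose a binomial $m-m'\in L\setminus I_{\mathcal P}$ of least degree. Direct the edges of $m$ from horizontal to vertical lines, and those of $m'$ in the opposite direction. The resulting multigraph has equal indegree and outdegree at every node.

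If this multigraph were connected, an Euler circuit and Lemma 2(a) would give $m\equiv m'$. Hence there are nontrivial factorizations $m=m_1m_2$ and $m'=m_1'm_2'$ with $m_i,m_i'\in F_{\mathbf d_i}$. By minimality, any two monomials in $F_{\mathbf d_i}$ with equal $g$-values are congruent.

After renumbering, we may assume
$$k=g(m_1)-g(m_1')=g(m_2')-g(m_2)\ge0.$$
If $k>0$, Lemma 4 gives $m_1\equiv n_1\alpha^+$ and $m_2\equiv n_2\beta^-$, with $\alpha,\beta$ chordless of winding number one. By our supposition,
$$m\equiv(n_1\alpha^-)(n_2\beta^+).$$
For these new factors, $k$ is smaller by one. Repeating, we reach $k=0$ and obtain $m\equiv m'$, a contradiction.

### Step 2. How the cycles meet

Every pair $\alpha,\beta$ as in Step 1 has the following four properties.

**(i)** *The cycles have no common line.*

Otherwise $\alpha$ and the reverse of $\beta$ join into a closed walk with $\omega=0$. Lemma 2(a) then contradicts (2).

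**(ii)** *No move applies to $\alpha^+\beta^-$.*

Suppose a move uses two edges of the same cycle. That cycle is chordless, so it must be the boundary of the inner rectangle of the move. This contradicts $\omega=1$.

A move using one edge of each cycle splices $\alpha$ and the reverse of $\beta$ into one closed walk $\gamma$. This walk has $\gamma^+\equiv\alpha^+\beta^-$, $\gamma^-=\alpha^-\beta^+$ and $\omega(\gamma)=0$. Again Lemma 2(a) contradicts (2).

**(iii)** *Some line of $\alpha$ meets some line of $\beta$.*

This is clear if the two polygons intersect. Otherwise they are nested, since both surround $o$. Prolong a highest side of the inner polygon until it meets the outer polygon. The prolongation enters neither the hole nor the unbounded component of $\mathbb R^2\setminus X$. It therefore lies in $X$, and belongs to the line of that side.

**(iv)** *The edges of $G$ between $\alpha$ and $\beta$ either all use vertical lines of $\alpha$ or all use horizontal lines of $\alpha$.*

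Both cycles are chordless with $\omega=1$. Their full preimages in $\widetilde G$ are therefore two induced, doubly infinite paths $\tilde\alpha$ and $\tilde\beta$.

Suppose an edge $e$ between the cycles uses a vertical line of $\alpha$, and another such edge $e'$ uses a horizontal line of $\alpha$. Fix a lift of $e'$, and choose a lift of $e$ farther ahead on both paths. Go forward along $\tilde\alpha$ from $e'$ to $e$, cross $e$, return along $\tilde\beta$, and cross $e'$.

This is a cycle in which $e$ and $e'$ are negative. Its positive edges all lie over variables of $\alpha^+\beta^-$. Lemma 2(b) now contradicts (ii).

### Step 3. A periodic sequence of rectangles

Interchange $\alpha$ and $\beta$ if necessary, so that all edges between them use vertical lines of $\alpha$. Write
$$\tilde\alpha=(\dots,a_i,a_i',a_{i+1},\dots),\qquad
\tilde\beta=(\dots,b_j,b_j',b_{j+1},\dots),$$
where $a_i,b_j'$ are vertical and $a_i',b_j$ are horizontal. Then:

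**(★)** Among these lifted lines, $a_i'$ meets only $a_i$ and $a_{i+1}$, and $b_j'$ meets only $b_j$ and $b_{j+1}$.

Let
$$Z=\{(i,j)\in\mathbb Z^2:a_i\text{ meets }b_j\}.$$
This set is nonempty by (iii). If $\alpha$ and $\beta$ have lengths $2p$ and $2r$, then $Z$ is a finite union of orbits under translation by $(p,r)$.

Given $(i,j)\in Z$, choose another point $(i',j')\in Z$ with $i'\ge i$, $j'\ge j$ and $i'+j'$ minimal. These two edges and the intervening parts of $\tilde\alpha$ and $\tilde\beta$ form a chordless cycle of length $2(i'-i)+2(j'-j)+2$. By Lemma 1(b), its length is four. So $(i+1,j)$ or $(i,j+1)$ lies in $Z$. Similarly, $(i-1,j)$ or $(i,j-1)$ lies in $Z$.

Each antidiagonal $i+j=n$ therefore meets $Z$ in a finite nonempty set. Choose its point with largest first coordinate $i_n$. The preceding paragraph gives $i_n\le i_{n+1}\le i_n+1$. The chosen points thus form a lattice path $\Pi$, invariant under translation by $(p,r)$.

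There are two kinds of steps in $Z$. By Lemma 1(b), each determines a lifted inner rectangle.

- An *A-step* $(i,j)\to(i+1,j)$ has the rectangle with sides on $a_i,a_i',a_{i+1},b_j$.
- A *B-step* $(i,j)\to(i,j+1)$ has the rectangle with sides on $b_j,b_j',b_{j+1},a_i$.

Project the rectangles of one period of $\Pi$ to the plane. We obtain a cyclic sequence $I_1,\dots,I_{p+r}$, whose corners $v_n$ are the projections of the points $a_i\cap b_j$ along $\Pi$.

The corner $z_n$ opposite $v_n$ comes from $a_i'\cap a_{i+1}$ for an A-step, and from $b_j'\cap b_{j+1}$ for a B-step. Consequently
$$\prod_n x_{z_n}=\alpha^+\beta^-.$$
By (i), no two of the $z_n$ lie on a common line. If two lay in one inner rectangle, they would therefore be opposite corners of an inner rectangle, contrary to (ii). This proves (Z2), and shows that the $I_n$ are distinct.

### Step 4. Verification of (Z1)

We must show that consecutive rectangles occupy opposite quadrants at their common corner.

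A lifted line that meets a side of a lifted inner rectangle at right angles crosses the rectangle and meets the opposite side. For two such rectangles with a common corner $v$, call the lines of the sides not containing $v$ their *far lines*. We have:

**(†)** If the rectangles are not in opposite quadrants at $v$, then a far line of one meets the perpendicular far line of the other.

Indeed, the rectangles then have sides leaving $v$ in the same direction. The far line through the end of the shorter of these sides crosses the other rectangle.

There are three cases at a point $(i,j)$.

*Case 1: two steps of the same kind.* For two A-steps, the far lines are $a_{i-1},a_{i-1}'$ and $a_{i+1},a_i'$. By (★) and (†), the quadrants are opposite. Two B-steps are treated identically. This argument applies to any two such consecutive steps in $Z$, whether or not they lie on $\Pi$.

*Case 2: a B-step followed by an A-step.* The far lines are $b_{j-1},b_{j-1}'$ and $a_{i+1},a_i'$. The lines $b_{j-1}'$ and $a_i'$ do not meet, by (★). The lines $b_{j-1}$ and $a_{i+1}$ do not meet, by the choice of $\Pi$. Again (†) applies.

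*Case 3: an A-step followed by a B-step.* Let $R$ be the rectangle of the A-step. The path continues by B-steps to some $(i,k)$ with $k>j$, and then takes an A-step with rectangle $R'$.

By Case 1, the lines $b_j,\dots,b_k$ meet $a_i$ in monotone order, say from bottom to top. By Case 2, $R'$ lies above $b_k$.

Suppose $R$ lies above $b_j$. Then $a_{i-1}'$ meets $a_i$ above $b_j$. It cannot do so at or below $b_k$: it would then cross one of the intervening B-rectangles and meet some $b_t'$, contrary to (★). So it lies above $b_k$.

It follows that $b_k$ crosses $R$, and hence $(i-1,k)\in Z$. The rectangles of the two A-steps
$$(i-1,k)\to(i,k)\to(i+1,k)$$
now both lie above $b_k$. This contradicts Case 1. Thus the two rectangles at $(i,j)$ lie on opposite sides of $b_j$.

Finally, reverse both paths and interchange their roles, along with the two coordinate directions. This acts on $Z$ by $(i,j)\mapsto(-j,-i)$. It preserves (★), the rule defining $\Pi$, and Case 3. The same argument therefore shows that the two rectangles lie on opposite sides of $a_i$.

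This proves (Z1), Proposition 6 and Theorem A. ∎

## 5. Proof of Theorem B

Assume that $X$ is connected and has no hole. Let $\Gamma$ be the bipartite graph whose nodes are the rows and columns of $\mathcal P$ and whose edges are the cells. Form $\widehat\Gamma$ by adding a new row $0$ and a new column $0$, each adjacent to every node of the other class, including each other.

We use the following result of Kálmán–Postnikov [KP] and Ohsugi–Tsuchiya [OT, §3].

**(M)** For any bipartite graph $\Gamma$, the $h$-polynomial of the edge ring $K[\widehat\Gamma]$ is $\sum_k\mu_kt^k$. Here $\mu_k$ is the number of node sets of $k$-edge matchings of $\Gamma$.

(The first paper identifies this $h$-polynomial with the interior polynomial of $\widehat\Gamma$, and the second evaluates it.) We shall degenerate $K[\mathcal P]$ to $K[\widehat\Gamma]$.

**Chordless cycles.** Draw a chordless cycle of $\Gamma$ through the centres of its cells. It is a simple polygon, and its interior lies in $X$. As in Lemma 1, a reflex corner would give a chord. So the cycle consists of the four corner cells of an inner rectangle.

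Rook placements are the matchings of $\Gamma$. By (T), two placements are equivalent under switches exactly when they have the same node set. Hence $\mu_k=\tilde r_k$.

A cycle of length at least six through a new node of $\widehat\Gamma$ has a chord. The toric ideal $J$ of $\widehat\Gamma$ is therefore generated by the binomials
$$y_{rc}y_{r'c'}-y_{rc'}y_{r'c} \tag{3}$$
of its four-cycles. For each four-cycle, its original rows and columns all pass through one inner rectangle.

**New coordinates.** For a unit edge $e$ of a cell, directed upward or rightward from $v$ to $v'$, put $\delta_e=x_{v'}-x_v$. Define linear forms as follows.

- Fix $v_0\in V$ and put $y_{00}=x_{v_0}$.
- For each row $r$, choose a vertical edge $e$ in it and put $y_{r0}=\delta_e$.
- For each column $c$, choose a horizontal edge $e$ in it and put $y_{0c}=\delta_e$.
- For the cell in row $r$ and column $c$, with lower left corner $(i,j)$, put
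$$y_{rc}=x_{i+1,j+1}-x_{i+1,j}-x_{i,j+1}+x_{i,j}.$$

Modulo the cell forms, $\delta_e$ depends only on the row of a vertical edge $e$, or the column of a horizontal one. Since $X$ is connected, the forms $y$ span $S_1$.

If there are $m$ rows and $n$ columns, the cells have $2|\mathcal P|+m+n$ distinct edges. Euler's formula gives $|V|=|\mathcal P|+m+n+1$. So the forms $y$ are a basis of $S_1$.

Give $y_{00}$ weight $2$, the other $y_{r0}$ and $y_{0c}$ weight $1$, and the cell forms weight $0$. Let $\operatorname{in}$ denote the part of highest weight. We claim that
$$\operatorname{in}(I_{\mathcal P})=J.$$

**The inclusion $\supset$.** Take the matrix of vertex variables of an inner rectangle. Keep its bottom row and replace the other rows by successive differences. Then do the same with the columns, keeping the leftmost one.

These operations preserve the ideal of $2$-minors. The new entries have initial forms $y_{rc}$, where $r$ and $c$ range over $0$ and the rows and columns through the rectangle. The two terms of (3) have equal weight. So each generator (3) is the initial form of a $2$-minor in $I_{\mathcal P}$.

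**The inclusion $\subset$.** Introduce variables $\sigma_r,\tau_c$ for the nodes of $\widehat\Gamma$. Define linear forms $s_v$ by setting $s_{v_0}=\sigma_0$, keeping $s$ constant along horizontal edges, and adding $\sigma_r$ on going up a vertical edge in row $r$.

The increments sum to zero around each cell. Since $X$ has no hole, $s_v$ is well defined. Define $t_v$ in the same way from the columns and the $\tau_c$.

The map $\varphi(x_v)=s_vt_v$ kills $I_{\mathcal P}$. Give $\sigma_0,\tau_0$ weight $1$ and all other $\sigma_r,\tau_c$ weight $0$. For every edge $rc$ of $\widehat\Gamma$, the monomial $\sigma_r\tau_c$ has the same weight as $y_{rc}$, and
$$\varphi(y_{rc})=\sigma_r\tau_c+\text{terms of lower weight}.$$
For $F\in I_{\mathcal P}$, the equation $\varphi(F)=0$ therefore shows that $\operatorname{in}(F)$ vanishes under $y_{rc}\mapsto\sigma_r\tau_c$. That is, $\operatorname{in}(F)\in J$.

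Passing to initial forms preserves the Hilbert series, so (M) gives the formula. By Theorem A, $K[\mathcal P]$ is a Cohen–Macaulay domain. Its regularity is thus the degree of its $h$-polynomial. By Stanley's theorem [BH, §4.4], it is Gorenstein exactly when that polynomial is palindromic. ∎

## 6. Proof of Theorem C

Cells are named by their lower left corners. In the pictures, `#` marks a cell and the bottom left position is $(0,0)$.

### (a) A counterexample to the zig-zag conjecture

Let $\mathcal P$ be the following polyomino. It has 22 cells and two holes.

```
. # # # .
. # . # .
# # # # #
# . # . #
# . . . #
# # . # #
. # # # .
```

**The ideal is not prime.** Apply the congruence in (E3) to these six inner rectangles:

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $v_i$ | (1,1) | (4,1) | (4,4) | (3,4) | (2,4) | (1,4) |
| $z_i$ | (4,0) | (5,4) | (3,6) | (2,3) | (1,6) | (0,1) |
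| $u_i$ | (1,0) | (5,1) | (4,6) | (3,3) | (2,6) | (0,4) |

No two $z_i$ are opposite corners of an inner rectangle. By (E1), $\prod x_{z_i}\not\equiv\prod x_{u_i}$, so $x_{(1,1)}$ is a zero divisor.

**There is no zig-zag walk.** Suppose one exists. By (Z1), each $v_i$ has cells in two opposite quadrants. Hence no $v_i$ has height $7$ or first coordinate $5$.

The inner rectangle $T=[1,4]\times[6,7]$ contains every vertex of height at least $6$. The $v_i$ cannot all have height $6$, because (Z1) forces consecutive horizontal steps to continue in the same direction. So if some $v_i$ has height $6$, there is an upward step $v_k\to v_{k+1}$ ending at that height. Then $z_k,z_{k+1}\in T$, contrary to (Z2).

Thus all $v_i$ have height at most $5$. Every $I_i$ rising above height $5$ now has $z_i\in T$, so there is at most one such rectangle. By mirror symmetry, we may assume that the walk does not use the cell $(3,5)$.

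A zig-zag walk contained in a subcollection is a zig-zag walk of that subcollection. By Theorem A, that subcollection must have a hole. Deleting $(3,5)$ together with either $(3,4)$ or $(4,3)$ leaves no hole. So some $I_i$ contains the cell $(3,4)$, and some $I_j$ contains the cell $(4,3)$. Necessarily $i\ne j$ and
$$I_i\subset R=[0,5]\times[4,5],\qquad I_j\subset C=[4,5]\times[1,5].$$

Since $z_j\in C$, we have $z_i\notin C$. Thus $z_i$ is on the left side of $I_i$, and $v_i$ is on its right side. Condition (Z1) forces $v_i=(4,4)$ and $I_{i-1}=[4,5]\times[c,4]$ for some $c$.

Since $v_{i-1}$ does not have first coordinate $5$, it equals $(4,c)$. Then $z_{i-1}=(5,4)$ and $z_i$ both lie in $R$, contrary to (Z2). ∎

**Remark.** One might try to repair the conjecture by requiring in (Z2) only that no two $z_i$ be *opposite corners* of an inner rectangle. For collections of cells this also fails:

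```
. # . # # # . # .
# . # . . . # . #
# . . # . # . . #
# . . . # . . . #
. # # # . # # # .
```

The cells $(3,2)$ and $(5,2)$ each touch other cells only at two opposite corners, so a walk satisfying (Z1) cannot use them. The only such walk consists of the ten other bars, which follow the boundary of $[1,8]\times[1,4]$. In either direction, two of its $z_i$ are opposite corners of one of those two cells.

Now assign the value $0$ to the vertices on that boundary, $2$ to $(0,1)$, and $1$ to all other vertices. This is a zero of $I_{\mathcal P}$ at which $\prod x_{z_i}\ne\prod x_{u_i}$. By the congruence in (E3), the ideal is not prime.

### (b) Failure of the dimension formula

From the square $[0,2h+1]^2$, remove the four corner cells and the cells $(k,k)$ for $k=1,3,\dots,2h-1$. This leaves a polyomino with $h$ holes and $4h^2+3h-3$ cells. For $h=2$ it is:

```
. # # # .
# # # . #
# # # # #
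# . # # #
. # # # .
```

Let $W=\{1,\dots,2h\}^2$. No inner rectangle touches two adjacent sides of the large square. So every inner rectangle has two adjacent corners in $W$, unless it spans the full width or height. Exactly $2(h-1)$ inner rectangles do so, namely the rows and columns numbered $2,4,\dots,2h-2$.

Hence $I_{\mathcal P}$ is contained in the ideal generated by the $4h^2$ variables $x_w$, $w\in W$, and $2(h-1)$ quadrics. Krull's height theorem gives
$$\operatorname{ht}I_{\mathcal P}\le4h^2+2h-2=|\mathcal P|-(h-1).$$

By (E2), $I_{\mathcal P}$ also has a minimal prime of height $|\mathcal P|$. So $K[\mathcal P]$ is not equidimensional, and hence not Cohen–Macaulay. The linear coefficient of the numerator of its reduced Hilbert series is $\operatorname{ht}I_{\mathcal P}$, whereas $\tilde r_1=|\mathcal P|$. ∎

### A building block for (c) and (d)

If two collections meet in a single vertex $b$, then
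$$K[\mathcal P_1\cup\mathcal P_2]=K[\mathcal P_1]\otimes_{K[x_b]}K[\mathcal P_2]. \tag{4}$$
If both factors are domains, then both are flat over $K[x_b]$. Every variable is then a nonzerodivisor in (4), so by (E2) this ring is a domain too.

Let $\mathcal Q$ be the collection formed by the five rectangles
$$[0,1]^2,\quad[1,2]^2,\quad[-1,1]\times[2,3],\quad[-2,-1]\times[0,2],\quad[-1,0]^2.$$
It has one hole. Put $a=(0,0)$, $b=(1,0)$, $c=(1,1)$ and $d=(0,1)$.

A zig-zag walk would have to use $[0,1]^2$, since deleting that cell removes the hole. But this cell touches the others only at the opposite corners $a$ and $c$. So there is no zig-zag walk, and $K[\mathcal Q]$ is a domain by Theorem A.

Consider the path
$$c\to(1,2)\to(-1,2)\to(-1,0)\to a.$$
Give weight $1$ to the vertices on this path, weight $2$ to $b$, and weight $0$ to all other vertices. This defines a grading of $K[\mathcal Q]$.

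Moves in the last four rectangles give an equality $y:=x_cM_1=x_aM_2$ in $K[\mathcal Q]$, where $M_1,M_2$ are monomials of weight $0$. Therefore
$$y^2=x_bx_dM_1M_2,\qquad y\notin(x_b). \tag{5}$$
The second statement holds because $y$ is nonzero and has weight $1$.

### (c) A non-normal domain

Let $\mathcal Q'$ be the mirror image of $\mathcal Q$ under $(i,j)\mapsto(5-i,j)$, with corresponding element $y'$. Let $\mathcal P$ be the union of $\mathcal Q$, $\mathcal Q'$ and the bar $[1,4]\times[-1,0]$. It has two holes. Applying (4) twice shows that $K[\mathcal P]$ is a domain.

Extend the weights symmetrically, with weight $2$ on the top side of the bar and $0$ on its bottom side. By (5) and the relation of the bar, $(y/y')^2=M/M'$ for monomials $M,M'$ of weight $0$. The fraction $\xi=M'y/y'$ has weight $0$, and it is integral because $\xi^2=MM'$.

There is also a $\mathbb Z/2$-grading, given by the weight modulo $2$ on $\mathcal Q$ and by zero elsewhere. In this grading $\xi$ is odd. Every element of $K[\mathcal P]$ of weight $0$ is a polynomial in variables of weight $0$, and so is even. Thus $\xi\notin K[\mathcal P]$. ∎

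### (d) A non-radical polyomino ideal

Let $\mathcal R$ consist of the block $[1,3]\times[-2,0]$ and the four $1\times6$ bars attached outside the sides of the square $[-3,3]\times[-2,4]$. Then $\mathcal Q$ and $\mathcal R$ meet only at $b$, and $\mathcal P=\mathcal Q\cup\mathcal R$ has two holes. Put
$$f=x_{(3,-3)}x_{(4,4)}x_{(-3,5)}x_{(-4,-2)}
-x_{(-3,-3)}x_{(4,-2)}x_{(3,5)}x_{(-4,4)}.$$
No move applies to the first term, so $f\ne0$ in $K[\mathcal R]/(x_b)$.

On the other hand, $x_bf=0$ in $K[\mathcal R]$. To see this, multiply the first term by $x_b$ and apply moves, in order, in the rectangles
$$[1,3]\times[-3,0],\quad[3,4]\times[0,4],\quad[-3,3]\times[4,5],$$
$$[-4,-3]\times[-2,4],\quad[-3,1]\times[-3,-2],\quad[1,4]\times[-2,0].$$
The result is $x_b$ times the second monomial.

By (5), $(yf)^2=0$ in $K[\mathcal P]$. Yet $yf\ne0$, because its image in
$$K[\mathcal P]/(x_b)=K[\mathcal Q]/(x_b)\otimes_K K[\mathcal R]/(x_b)$$
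is a tensor product of nonzero elements. So $K[\mathcal P]$ is not reduced.

To obtain a polyomino, dilate $\mathcal P$ by a factor of three. Wherever exactly two cells meet at a vertex diagonally, add one unit cell in an empty quadrant at that vertex. The result $\mathcal P'$ is a polyomino with two holes, and no empty $3\times3$ block has been filled.

The map $K[\mathcal P]\to K[\mathcal P']$ given by $x_v\mapsto x_{3v}$ has a left inverse, which sends all variables outside $(3\mathbb Z)^2$ to zero. This left inverse is well defined: an inner rectangle of $\mathcal P'$ either is the dilation of an inner rectangle of $\mathcal P$, or has two adjacent corners outside $(3\mathbb Z)^2$.

Thus $K[\mathcal P]$ embeds in $K[\mathcal P']$, and $I_{\mathcal P'}$ is not radical. ∎

## References

- **[BH]** W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press.
- **[CN]** C. Cisto, F. Navarra, Primality of closed path polyominoes, *J. Algebra Appl.* 22 (2023).
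- **[CNU1]** C. Cisto, F. Navarra, R. Utano, Primality of weakly connected collections of cells and weakly closed path polyominoes, *Illinois J. Math.* 66 (2022).
- **[CNU2]** C. Cisto, F. Navarra, R. Utano, On Gröbner bases and Cohen–Macaulay property of closed path polyominoes, arXiv:2205.08251.
- **[HHM]** J. Herzog, T. Hibi, S. Moradi, Binomial ideals attached to finite collections of cells, arXiv:2205.06715.
- **[HQ]** T. Hibi, A. A. Qureshi, Nonsimple polyominoes and prime ideals, *Illinois J. Math.* 59 (2015).
- **[HS]** J. Herzog, S. Saeedi Madani, The coordinate ring of a simple polyomino, arXiv:1408.4275.
- **[JN]** R. Jahangir, F. Navarra, Shellable simplicial complex and switching rook polynomial of frame polyominoes, arXiv:2306.11467.
- **[KP]** T. Kálmán, A. Postnikov, Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs, *Proc. London Math. Soc.* 114 (2017).
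- **[L]** N. Larney, Primality of dilated closed path polyominoes, arXiv:2609.30086.
- **[MRR]** C. Mascia, G. Rinaldo, F. Romeo, Primality of multiply connected polyominoes, *Illinois J. Math.* 64 (2020).
- **[NQ]** F. Navarra, A. A. Qureshi, Recent advances in the theory of polyomino ideals, arXiv:2511.22778.
- **[NQR1]** F. Navarra, A. A. Qureshi, G. Rinaldo, Switching rook polynomial of collections of cells, arXiv:2511.22346.
- **[NQR2]** F. Navarra, A. A. Qureshi, G. Rinaldo, Palindromic switching rook polynomials and domino-stable collections of cells, arXiv:2511.13982.
- **[OH]** H. Ohsugi, T. Hibi, Koszul bipartite graphs, *Adv. Appl. Math.* 22 (1999).
- **[OT]** H. Ohsugi, A. Tsuchiya, Reflexive polytopes arising from bipartite graphs with γ-positivity associated to interior polynomials, *Selecta Math.* 26 (2020); arXiv:1810.12258.
- **[Q]** A. A. Qureshi, Ideals generated by 2-minors, collections of cells and stack polyominoes, *J. Algebra* 357 (2012); arXiv:1203.0407.
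- **[QRR]** A. A. Qureshi, G. Rinaldo, F. Romeo, Hilbert series of parallelogram polyominoes, *Res. Math. Sci.* 9 (2022).
- **[QSS]** A. A. Qureshi, T. Shibuta, A. Shikama, Simple polyominoes are prime, arXiv:1501.05107.
- **[Sh]** A. Shikama, Toric representation of algebras defined by certain nonsimple polyominoes, *J. Commut. Algebra* 10 (2018).
- **[Vi]** R. H. Villarreal, *Monomial Algebras*, Marcel Dekker, 2001.
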